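\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\ct}[1]{\underline{#1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\refl}{\mathsf{refl}\,}
\newcommand{\return}{\mathsf{return}\,}
\newcommand{\thunk}{\mathsf{thunk}\,}
\newcommand{\force}{\mathsf{force}\,}
\newcommand{\ap}{\text{`}}
\newcommand{\toin}[3]{#1\;\mathsf{to}\;#2\;\mathsf{in}\;#3}
\newcommand{\pmin}[3]{\mathsf{pm}\;#1\;\mathsf{as}\;#2\;\mathsf{in}\;#3}
\newcommand{\lbi}[3]{\mathsf{let}\;#1\;\mathsf{be}\;#2\;\mathsf{in}\;#3}

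\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\textbf{Dependent Types and Effects:\\ Completeness without Complex Stacks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of V\'ak\'ar's theorem that dependently typed call-by-push-value (dCBPV-) is sound and complete for indexed adjunction models, including the correspondence between theories and models.

A model contains a category of stacks, and the calculus has too few stacks to fill it. The existing proof therefore adds complex stacks to the calculus and needs this extension to be conservative. We instead take as morphisms the functions on computations that commute with substitution and sequencing. The equations for sequencing then turn directly into the required universal properties.

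When complex stacks are present, these functions are exactly the stacks. One construction thus proves both versions of the theorem, and conservativity becomes a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}
A language with both dependent types and effects has to decide which terms may occur in types. Levy's call-by-push-value \cite{levy01} suggests an answer, as it separates values from computations. V\'ak\'ar's calculus dCBPV- \cite{vakar15} lets types depend on values only. Its central result \cite[Theorem 3.2]{vakar15} says that the calculus is sound and complete for indexed adjunctions between a model $\Cc$ of dependent types and an indexed category $\Dc$ of stacks. Moreover, every theory comes from a model, and theories and models correspond one to one once the calculus is given complex stacks.

The obstacle to completeness is $\Dc$. Its fibres must have products, but two stacks of the abstract machine cannot be paired into a third. Following Levy \cite{levy05}, the proof in \cite{vakar15} extends the syntax conservatively with the missing stacks. It then builds a syntactic category along the lines of the proof for linear dependent types in \cite{vakar14}. The theorem reappears in \cite{vakar16,vakar17}. The closest detailed treatment is Ahman's \cite{ahman17}, for a related calculus whose syntax contains homomorphism terms from the outset.

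We show that the extension can be skipped. A stack acts on computations as a function $h$ which commutes with substitution and satisfies
\[
h(\toin{M}{x}{N})=\toin{M}{x}{h(N)}.
\]
We let $\Dc$ consist of \emph{all} such functions. They form a category under ordinary composition, they can be paired pointwise, and no new equations between computations are introduced. Of the five equations for sequencing, three give the universal property of $F$ and the other two give those of the two kinds of $\Pi$-type.

The ingredients have precedents. Maps that preserve sequencing go back to Levy's work on the simply typed calculus \cite{levy01}. They are the linear maps of Munch-Maccagnoni \cite{munch14}, which P\'edrot and Tabareau use in a dependently typed setting \cite{pt20}. For soundness we use Streicher's partial interpretation \cite{streicher91}, in the form with environments found in \cite{nlab}. Our contribution is the resulting proof of the whole theorem, in which a single term model serves both calculi.

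Section \ref{sec:recap} recalls the calculus and states the theorem. Sections \ref{sec:sound}, \ref{sec:complete} and \ref{sec:corr} prove soundness, completeness and the correspondence. The operational results of \cite{vakar15} and its second system dCBPV+ are separate matters, which we do not revisit.

\section{Dependently Typed Call-by-Push-Value, A Recap}\label{sec:recap}
\subsection{Syntax}
Value types and computation types are given by
\[
A::=1\mid\Sigma_{x:A}A'\mid\Id_A(V,V')\mid\Sigma_iA_i\mid U\ct B,
\qquad
\ct B::=FA\mid\Pi_i\ct B_i\mid\Pi_{x:A}\ct B,
\]
where $1\le i\le n$ for some $n\ge0$. A type is well-formed when its constituents are, with $V,V':A$ in the case of $\Id$. A context $\Gamma$ is a list of declarations $x:A$. There are judgements for contexts, types, values $\Gamma\vdash V:A$ and computations $\Gamma;\Delta\vdash M:\ct B$, and for equality of each of these. The \emph{stoup} $\Delta$ is always empty in dCBPV- proper, and we omit empty stoups. We write $R:E$ for a term and type of either kind; values have no stoup.

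Figure \ref{fig:rules} lists the term formers and their equations. The four positive connectives share one scheme. Each has a list $\Theta$ of declarations to be matched and finitely many \emph{patterns} $\pi_i$. The introduction rules say that $\pi_i$ is a substitution from $\Gamma,\Theta_i$ to $\Gamma,\Theta$.

\begin{figure}[!ht]
\fbox{\parbox{0.97\linewidth}{\small
\begin{gather*}
\frac{\Gamma\vdash M:\ct B}{\Gamma\vdash\thunk M:U\ct B}\qquad
\frac{\Gamma\vdash V:U\ct B}{\Gamma\vdash\force V:\ct B}\qquad
\frac{\Gamma\vdash V:A}{\Gamma\vdash\return V:FA}\\[5pt]
\frac{\Gamma;\Delta\vdash M:FA\quad\Gamma\vdash\ct B\;\mathsf{type}\quad\Gamma,x:A\vdash N:\ct B}{\Gamma;\Delta\vdash\toin MxN:\ct B}\qquad
\frac{\{\Gamma;\Delta\vdash M_i:\ct B_i\}_i}{\Gamma;\Delta\vdash\lambda_iM_i:\Pi_i\ct B_i}\qquad
\frac{\Gamma;\Delta\vdash M:\Pi_i\ct B_i}{\Gamma;\Delta\vdash j\ap M:\ct B_j}\\[5pt]
\frac{\Gamma,x:A;\Delta\vdash M:\ct B}{\Gamma;\Delta\vdash\lambda_xM:\Pi_{x:A}\ct B}\qquad
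\frac{\Gamma\vdash V:A\quad\Gamma;\Delta\vdash M:\Pi_{x:A}\ct B}{\Gamma;\Delta\vdash V\ap M:\ct B[V/x]}\\[5pt]
\frac{\Gamma\vdash\vec V:\Theta\quad\Gamma,\Theta\vdash E\;\mathsf{type}\quad\{\Gamma,\Theta_i;\Delta\vdash R_i:E[\pi_i]\}_i}{\Gamma;\Delta\vdash\pmin{\vec V}{\pi_i}{R_i}:E[\vec V]}\\[5pt]
\begin{array}{l|l|l}
\Theta&\Theta_i&\pi_i\\\hline
z:1&\text{empty}&\langle\rangle\\
z:\Sigma_{x:A}A'&x:A,\,y:A'&\langle x,y\rangle\\
x:A,\,x':A,\,u:\Id_A(x,x')&x:A&(x,x,\refl x)\\
z:\Sigma_iA_i&x:A_i&\langle i,x\rangle\quad(1\le i\le n)
\end{array}
\end{gather*}
\[
\begin{array}{l@{\qquad}l}
\force\thunk M=M&V=\thunk\force V\\
j\ap\lambda_iM_i=M_j&M=\lambda_i\,i\ap M\\
V\ap\lambda_xM=M[V/x]&M=\lambda_x\,x\ap M\\
\pmin{\pi_j[\vec W]}{\pi_i}{R_i}=R_j[\vec W]&R[\vec V]=\pmin{\vec V}{\pi_i}{R[\pi_i]}
\end{array}
\]
\[
\begin{array}{lr@{\;}l}
\text{(S1)}&\toin{(\return V)}xN&=N[V/x]\\
\text{(S2)}&\toin Mx{\return x}&=M\\
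\text{(S3)}&\toin{(\toin MxN)}y{N'}&=\toin Mx{(\toin Ny{N'})}\\
\text{(S4)}&\toin Mx{\lambda_iN_i}&=\lambda_i(\toin Mx{N_i})\\
\text{(S5)}&\toin Mx{\lambda_yN}&=\lambda_y(\toin MxN)
\end{array}
\]
}}
\caption{\label{fig:rules}Term formers, patterns, $\beta$-laws (left), $\eta$-laws (right) and sequencing laws. The stoup $\Delta$ is formed in $\Gamma$, and the usual freshness conditions apply.}
\end{figure}

The structural rules are the usual ones: identifiers, weakening, exchange, substitution and conversion. Equality is an equivalence relation respected by substitution and by all formers. There is also a term $\lbi xVR$, which is typed by the substitution rule and equals $R[V/x]$. We follow the standard conventions for semantics \cite{hofmann97,streicher91}. Each former is annotated with the types in its rule, other than the stoup, and each rule has the well-formedness of its constituents among its premises. We leave both implicit.

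\subsection{Complex Stacks and Theories}
These two notions are left informal in \cite{vakar15}, so we fix them here. For complex stacks we use the common presentation with a stoup \cite{ems14,bn26}. The calculus \emph{with complex stacks} allows $\Delta$ to be a declaration $\nil:\ct D$. Terms with such a stoup are called \emph{stacks}. They are built from $\Gamma;\nil:\ct D\vdash\nil:\ct D$ by $\mathsf{let}$ and by those formers of figure \ref{fig:rules} that pass on $\Delta$. The simple stacks of \cite{vakar15} are the ones that use only $\toin{-}xN$, $j\ap-$ and $V\ap-$.

From $\Gamma;\nil:\ct D\vdash K:\ct B$ and $\Gamma;\Delta\vdash M:\ct D$ we obtain $\Gamma;\Delta\vdash K[M]:\ct B$ by substituting $M$ for $\nil$. Laws (S2)--(S5) are replaced by
\[
K[M]=\toin Mx{K[\return x]}\qquad(M:FA).\tag{S6}
\]
Applying (S6) to the stack $K[\toin\nil xN]$ and using (S1) gives
\begin{equation}\label{eq:lin}
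K[\toin MxN]=\toin Mx{K[N]}.
\end{equation}
The replaced laws remain derivable, for any stoup. Law (S2) is (S6) for $K=\nil$, and (S3) is \eqref{eq:lin} for $K=\toin\nil y{N'}$. Laws (S4) and (S5) follow by $\beta\eta$ from \eqref{eq:lin} for $K=i\ap\nil$ and $K=y\ap\nil$.

A \emph{theory}, in either calculus, is a set of axioms of two kinds. A declaration introduces a new type or term $c(\vec x)$ in a context with identifiers $\vec x$; with complex stacks it may also introduce a stack $c(\vec x;\nil)$. An equation equates two types, or two terms of the same type. An axiom is used as a rule whose premises are its presuppositions, and we require these to be derivable. The pure calculus is the empty theory. An \emph{isomorphism} of theories is a bijection on contexts, types and terms, taken up to provable equality, that preserves typing, context extension, identifiers, substitution and the formers of the calculus.

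\subsection{Categorical Semantics}
An indexed category is a functor $\Cc:\Bc^{op}\to\mathsf{Cat}$. We write $-\{f\}$ for change of base and $f;g$ for composition in diagrammatic order. All categories are small relative to some universe.

We say that $\Cc$ has \emph{comprehension} if the following holds. The base has a terminal object $\cdot$ and the fibres have terminal objects $1$. Each $A\in\Cc(X)$ comes with $\pp:X.A\to X$ and $\vv:1\to A\{\pp\}$. For all $f:Y\to X$ and $a:1\to A\{f\}$ there is a unique $\langle f,a\rangle:Y\to X.A$ with $\langle f,a\rangle;\pp=f$ and $\vv\{\langle f,a\rangle\}=a$.

The comprehension is \emph{full and faithful} if $c\mapsto\vv;c\{\pp\}$ is a bijection $\Cc(X)(A,A')\to\Cc(X.A)(1,A'\{\pp\})$. It is moreover \emph{democratic} if every object of $\Bc$ is isomorphic to one of the form $\cdot.A$.

\begin{definition}[dCBPV- Model]\label{def:model}
A model consists of indexed categories $\Cc$ and $\Dc$ over $\Bc$, where $\Cc$ has full and faithful democratic comprehension, together with
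\begin{itemize}
\item an indexed adjunction $F\dashv U$, where $F:\Cc\to\Dc$, with unit $\eta$;
\item finite products in the fibres of $\Dc$;
\item right adjoints $\Pi_A$ to $-\{\pp\}:\Dc(X)\to\Dc(X.A)$, with counit $\ev$;
\item objects $\Sigma_AA'$ with isomorphisms $X.A.A'\to X.\Sigma_AA'$ over $X$;
\item objects $\Id_A$ with isomorphisms $X.A\to X.A.A\{\pp\}.\Id_A$ whose composite with $\pp$ is $\langle\id,\vv\rangle$;
\item finite coproducts in the fibres of $\Cc$ such that, for the maps $\pi_i:X.A_i\to X.\Sigma_iA_i$ induced by the injections and for $\mathcal E\in\{\Cc,\Dc\}$, change of base gives bijections
\begin{equation}\label{eq:sum}
\mathcal E(X.\Sigma_iA_i)(E,E')\cong\textstyle\prod_i\mathcal E(X.A_i)(E\{\pi_i\},E'\{\pi_i\}).
\end{equation}
\end{itemize}
All this structure is chosen, with (co)products chosen in each arity, and is strictly preserved by change of base.
\end{definition}

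\begin{remark}
This is \cite[Definition 3.1]{vakar15} with its conventions spelt out. Strictness is the standing convention there, and the clause for substitution in its theorem relies on it. The isomorphisms for $\Sigma$ and $\Id$ are written there as equalities between representing objects, which are only determined up to isomorphism.
\end{remark}

An \emph{interpretation} of a theory $\T$ in a model $\Mc$ is a choice of denotations for the symbols of $\T$ that validates its axioms (see section \ref{sec:sound}). It is \emph{exact} if, in every context, it maps types bijectively to objects of the fibres and terms bijectively to the corresponding homsets, both taken up to provable equality. We then call $\T$ an \emph{internal theory} of $\Mc$. In particular, $\T$ and $\Mc$ are then sound and complete for each other.

A \emph{strict equivalence} of models is a map that preserves all chosen structure, is an equivalence on bases and is an isomorphism on fibres. Models are \emph{equivalent} if a zigzag of strict equivalences connects them.

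\begin{theorem}[dCBPV- Semantics]\label{thm:main}
Statements 1--3 hold both for dCBPV-, where a term is a value or a computation, and for dCBPV- with complex stacks, where it may also be a stack.
\begin{enumerate}
\item Every interpretation gives denotations to well-formed contexts, types, values, computations and stacks, with $\sem\cdot=\cdot$, $\sem{\Gamma,x:A}=\sem\Gamma.\sem A$ and
\[
\sem V\in\Cc(\sem\Gamma)(1,\sem A),\quad\sem M\in\Dc(\sem\Gamma)(F1,\sem{\ct B}),\quad\sem K\in\Dc(\sem\Gamma)(\sem{\ct D},\sem{\ct B}).
\]
Type formers denote the structure of the same name, substitution denotes change of base, and provably equal expressions have equal denotations.
\item Two terms of the same type are provably equal if they agree in all interpretations.
\item Every model has an internal theory, unique up to isomorphism, and every theory is an internal theory of some model.
\item With complex stacks, two models have isomorphic internal theories if and only if they are equivalent.
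\end{enumerate}
\end{theorem}

\section{Soundness}\label{sec:sound}
We fix a model and treat the calculus with complex stacks, which contains the other one.

\subsection{Operations}
A \emph{datum} at $X\in\Bc$ is an object of $\Cc(X)$ or $\Dc(X)$, a value $a:1\to A$ in $\Cc(X)$, or a morphism of $\Dc(X)$. We attach an operation on data to each former. Its typing is read off the rule: $\Gamma$ becomes $X$, and $\Gamma;\Delta\vdash M:\ct B$ becomes a morphism $m:S\to\ct B$. The \emph{source} $S\in\Dc(X)$ stands for the stoup, and is $F1$ where the rule shows none.
\begin{itemize}
\item Type formers are the chosen structure, with $\Id_A(a,a'):=\Id_A\{\langle\langle\id,a\rangle,a'\rangle\}$.
\item Definition \ref{def:model} provides a map $\pi_i:X.\Theta_i\to X.\Theta$ for every pattern; for $1$ it is the inverse of $\pp$. Lists of values are sections, and constructors compose sections with $\pi_i$. Given branches $r_i$, there is a unique $r$ at $X.\Theta$ with $r\{\pi_i\}=r_i$, either because the one pattern is invertible or by \eqref{eq:sum}. The operation $\mathsf{pm}$ reindexes $r$ along the section being matched.
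\item $\mathsf{thunk}$ and $\mathsf{force}$ are the two directions of $\Dc(X)(F1,\ct B)\cong\Cc(X)(1,U\ct B)$.
\item $\lambda_i$ is tupling and $j\ap-$ composes with a projection. Likewise $\lambda_x$ is transposition and $a\ap m:=m;\ev\{\langle\id,a\rangle\}$.
\item The adjunction and the full and faithful comprehension make $k\mapsto F\vv;k\{\pp\}$ a bijection
\[
\Dc(X)(FA,\ct B)\cong\Cc(X)(A,U\ct B)\cong\Cc(X.A)(1,U\ct B\{\pp\})\cong\Dc(X.A)(F1,\ct B\{\pp\}).
\]
Call its inverse $(-)^\dagger$. We put $\return a:=Fa$ and $m\;\mathsf{to}\;n:=m;n^\dagger$.
\item A \emph{telescope} is a list $A_1,\dots,A_n$ with $A_j\in\Cc(\cdot.A_1.\cdots.A_{j-1})$. A denotation for a symbol is a telescope and a datum $d$ at $\cdot.A_1.\cdots.A_n$. On values that form a map $f:X\to\cdot.A_1.\cdots.A_n$, the symbol's operation returns $d\{f\}$. For a stack symbol it sends $m$ to $m;d\{f\}$.
\end{itemize}
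These operations have two properties.
\begin{itemize}
\item[(O1)] They commute with change of base, because the chosen structure does.
\item[(O2)] Those that pass on a stoup commute with precomposition by any $S'\to S$. For $\mathsf{pm}$ this follows from the uniqueness of $r$, and for $\lambda_i$ and $\lambda_x$ it is naturality. The others are postcompositions.
\end{itemize}

\subsection{Environments}
An \emph{environment} $\rho$ at $X$ consists of values at $X$ for finitely many identifiers, together with a source $S\in\Dc(X)$. For $A\in\Cc(X)$, let $\rho^A:=\rho\{\pp\}[x\mapsto\vv]$ be its extension to $X.A$ by a fresh identifier $x$.

We define a partial denotation $\sem e\rho$ by recursion on raw types and terms $e$. We put $\sem x\rho:=\rho(x)$, $\sem\nil\rho:=\id_S$ and $\sem{\lbi xVR}\rho:=\sem R(\rho[x\mapsto\sem V\rho])$. For any other former we evaluate the annotations and then the arguments. Under a binder $x:A$ we use $\rho^{\sem A\rho}$, and in a computation that does not inherit the stoup we reset the source to $F1$. If the results are defined and typed as the rule demands, we apply the operation. Otherwise $\sem e\rho$ is undefined. Identifiers that are not free in $e$ play no role, and neither does the source if $e$ is a type or a value.

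\begin{theorem}[Substitution]\label{thm:subst}
Let $\rho$ be an environment at $X$ with source $S$.
\begin{itemize}
\item[(a)] If $\sem e\rho$ is defined, then $\sem e(\rho\{f\})=(\sem e\rho)\{f\}$ for every $f:Y\to X$.
\item[(b)] If $\sem V\rho=a$, then $\sem{e[V/x]}\rho=\sem e(\rho[x\mapsto a])$, each side being defined when the other is.
\item[(c)] If $\sem M\rho=m:S\to\ct D$, and a stack $K$ denotes $k$ when the source of $\rho$ is changed to $\ct D$, then $\sem{K[M]}\rho=m;k$.
\end{itemize}
\end{theorem}
\begin{proof}
Each part is an induction on $e$ or $K$, for all environments at once. The step for (a) is (O1). Under a binder we apply the induction hypothesis to $\langle\pp;f,\vv\rangle:Y.A\{f\}\to X.A$, which takes $\rho^A$ to $(\rho\{f\})^{A\{f\}}$. By (a), the hypotheses of (b) and (c) persist under binders, with $a\{\pp\}$ and $m\{\pp\}$ in place of $a$ and $m$. In (b), both sides therefore apply the same operation to the same arguments. The step for (c) is (O2).
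\end{proof}

An environment $\rho$ \emph{satisfies} $\Gamma$ if $\rho(x):1\to\sem A\rho$ for each $x:A$ in $\Gamma$. It satisfies $\Gamma;\Delta$ if, in addition, its source is $F1$ for empty $\Delta$ and $\sem{\ct D}\rho$ for $\Delta=\nil:\ct D$. A judgement is \emph{valid} if, in every environment satisfying its context, its expressions are defined and have the typing or equality it asserts. A judgement about contexts is read as the list of judgements about their types. An interpretation of a theory is a choice of denotations for its symbols that makes its axioms valid.

\begin{theorem}[Soundness]\label{thm:sound}
In an interpretation, every derivable judgement is valid.
\end{theorem}
\begin{proof}
We use induction on derivations. Context formation, identifiers, weakening, exchange, conversion and the equivalence rules are immediate from the definition of validity.

If $\rho$ satisfies $\Gamma,\Gamma'[V/x];\Delta[V/x]$, then $\rho[x\mapsto\sem V\rho]$ satisfies $\Gamma,x:A,\Gamma';\Delta$ by (b). So (b) validates the rules for substitution and $\mathsf{let}$. Similarly, (c) validates substitution for $\nil$.

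If $\rho$ satisfies $\Gamma$ and $\sem A\rho$ is defined, then $\rho^{\sem A\rho}$ satisfies $\Gamma,x:A$ by (a). So the premises of the rule for a former ensure that its operation applies. This validates that rule and its congruence rule.

It remains to check the equations. By (a) and (b), substituting values for bound identifiers denotes change of base along the corresponding section. By (O1), substituting a pattern therefore denotes $-\{\pi_i\}$. The $\beta$- and $\eta$-laws for $\mathsf{pm}$ now say that $r\{\pi_i\}=r_i$ and that $r$ is unique. Those for $U$, $\Pi_i$ and $\Pi_{x:A}$ say that the two directions of a bijection are mutually inverse. Reindexing $F\vv;n^\dagger\{\pp\}=n$ along $\langle\id,a\rangle$ gives $Fa;n^\dagger=n\{\langle\id,a\rangle\}$, which is (S1). By (c), law (S6) reads $m;k=m;(F\vv;k\{\pp\})^\dagger$, which holds by the definition of $(-)^\dagger$.
\end{proof}

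For a well-formed context we define an environment $\rho_\Gamma$ at an object $\sem\Gamma$. We start from the empty environment at $\cdot$ and put $\rho_{\Gamma,x:A}:=(\rho_\Gamma)^{\sem A\rho_\Gamma}$. The denotation $\sem e$ is $\sem e\rho_\Gamma$, with the source prescribed by the stoup. Theorems \ref{thm:subst} and \ref{thm:sound} now give part 1 of theorem \ref{thm:main}.

By comprehension and (a), every environment satisfying $\Gamma$ agrees on $\Gamma$ with some $\rho_\Gamma\{f\}$. Validity can therefore be tested at $\rho_\Gamma$ alone.

\section{Completeness without Complex Stacks}\label{sec:complete}
Fix a theory $\T$ in either calculus. We build a model $\Syn(\T)$ from the terms of that calculus only. For dCBPV- proper, every stoup in this section is empty.

Contexts, types and terms are taken up to provable equality and renaming. The base $\Bc$ is the category of contexts and substitutions. We write $\Tm(\Gamma;\Delta\vdash E)$ for the set of terms of type $E$.

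\subsection{Values}
For $\Gamma\vdash V:\Sigma_iA_i$, we call the contexts $\Gamma_i:=\Gamma,x:A_i,u:\Id(V,\langle i,x\rangle)$ the \emph{cases} of $V$. Recording an equation in this way is a familiar device in dependently typed programming.

\begin{theorem}[Pattern Matching]\label{thm:pm}\leavevmode
\begin{enumerate}
\item For $\Delta$ formed in $\Gamma$, substituting the patterns is a bijection
\[
\Tm(\Gamma,\Theta;\Delta\vdash E)\cong\textstyle\prod_i\Tm(\Gamma,\Theta_i;\Delta\vdash E[\pi_i]).
\]
\item The patterns for $1$, $\Sigma_{x:A}A'$ and $\Id$ are isomorphisms in $\Bc$. In particular, $P:\Id(V,V')$ implies $V=V'$ and $P=\refl V$.
\item Weakening to the cases of a value is a bijection $\Tm(\Gamma;\Delta\vdash E)\cong\prod_i\Tm(\Gamma_i;\Delta\vdash E)$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The inverse is $\mathsf{pm}$, by the $\beta$- and $\eta$-laws.

2. Here there is just one pattern $\pi$. A map over $\Gamma$ into an extension $\Gamma,\Theta'$ is a list of values. Applying part 1 to one value at a time shows that precomposition with $\pi$ is a bijection on such maps, for every $\Theta'$. So $\pi$ is invertible by the Yoneda lemma. In particular $(V,V',P)$ factors through $(x,x,\refl x)$.

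3. Put $Q_i:=\Sigma_{x:A_i}\Id(V,\langle i,x\rangle)$ and $Q:=\Sigma_iQ_i$. Dependent pattern matching gives a value
\[
s:=\pmin V{\langle i,x\rangle}{\langle i,\langle x,\refl\langle i,x\rangle\rangle\rangle}\;:\;Q.
\]
In $\Gamma_i$ we have $V=\langle i,x\rangle$ and $u=\refl V$ by part 2, hence $s=\langle i,\langle x,u\rangle\rangle$. By parts 1 and 2, it follows that $s=w$ in $\Gamma,w:Q$. Thus $(\Gamma,w:Q)\to\Gamma$ is invertible. The claim is now part 1 for the sum $Q$, combined with $(\Gamma,y:Q_i)\cong\Gamma_i$.
\end{proof}

By part 2, a map into $\Gamma_i$ is the same as a map $\tau$ into $\Gamma$ together with a value $W$ such that $V[\tau]=\langle i,W\rangle$.

\begin{theorem}[Syntactic Values]\label{thm:values}
Let $\Cc(\Gamma)$ have the value types in $\Gamma$ as objects, and the maps $(\Gamma,x:A)\to(\Gamma,x':A')$ over $\Gamma$ as morphisms. Then $\Cc$ meets all requirements of definition \ref{def:model} that concern $\Cc$ alone.
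\end{theorem}
\begin{proof}
We have $\Cc(\Gamma)(A,A')=\Tm(\Gamma,x:A\vdash A')$, and change of base is substitution. As $(\Gamma,z:1)\cong\Gamma$, the type $1$ is terminal and $\Cc(\Gamma)(1,A)\cong\Tm(\Gamma\vdash A)$. So context extension is a comprehension, and it is full and faithful by construction. Theorem \ref{thm:pm}(2) supplies $\Sigma$- and $\Id$-types. It also gives democracy, since $1$ and $\Sigma$ pack any context into a single type.

Theorem \ref{thm:pm}(1) supplies coproducts. The cases of $z$ in $\Gamma,z:\Sigma_iA_i,y:E$ are isomorphic to the contexts $\Gamma,x:A_i,y:E[\pi_i]$, by the description of maps into them. So theorem \ref{thm:pm}(3) gives \eqref{eq:sum}. All this structure is given by formers and hence commutes with substitution.
\end{proof}

\subsection{Homomorphisms}
\begin{definition}[Homomorphism]
Let $\ct B$ and $\ct C$ be computation types in $\Gamma$. A homomorphism $h:\ct B\to\ct C$ is a family of functions
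\[
h_\sigma:\Tm(\Gamma';\Delta\vdash\ct B[\sigma])\longrightarrow\Tm(\Gamma';\Delta\vdash\ct C[\sigma]),
\]
one for each $\sigma:\Gamma'\to\Gamma$ and each stoup $\Delta$ in $\Gamma'$, such that
\[
h_\sigma(M)[\tau]=h_{\tau;\sigma}(M[\tau]),\qquad h_\sigma(\toin MxN)=\toin Mx{h_{\pp;\sigma}(N)}.
\]
If the calculus has complex stacks, we also ask that $h_\sigma(K)[M]=h_\sigma(K[M])$.
\end{definition}
We usually omit $\sigma$. Computation types and homomorphisms form a category $\Dc(\Gamma)$ under composition of functions. Setting $h\{\tau\}_\sigma:=h_{\sigma;\tau}$ makes $\Dc$ an indexed category.

\begin{theorem}[Syntactic Model]\label{thm:syn}
$\Syn(\T):=(\Bc,\Cc,\Dc)$ is a dCBPV- model.
\end{theorem}
\begin{proof}
Functions built from term formers and homomorphisms commute with substitution. To see that they are homomorphisms, we only have to check sequencing. For the same reason, the structure below is strictly preserved by change of base.

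\emph{The adjunction.} Put $Uh:=\thunk h(\force z)$. This is functorial because $\mathsf{thunk}$ and $\mathsf{force}$ are mutually inverse. For $\Gamma,x:A\vdash N:\ct B$, the function $\toin{-}xN$ is a homomorphism $FA\to\ct B$ by (S3). It sends $\return x$ to $N$ by (S1). It is the only such homomorphism, since (S2) gives
\begin{equation}\label{eq:free}
h(M)=h(\toin Mx{\return x})=\toin Mx{h(\return x)}
\end{equation}
for any $h:FA\to\ct B$. Put $\eta_A:=\thunk\return x$. Then $h\mapsto\eta_A;Uh=\thunk h(\return x)$ is a bijection $\Dc(\Gamma)(FA,\ct B)\to\Cc(\Gamma)(A,U\ct B)$. So $\eta_A$ is a universal arrow, and $F$ extends to a left adjoint of $U$.

\emph{Products and $\Pi$-types.} Application preserves sequencing, since $\eta$, (S5) and $\beta$ give
\[
V\ap(\toin MyN)=V\ap(\toin My{\lambda_x\,x\ap N})=V\ap\lambda_x(\toin My{x\ap N})=\toin My{V\ap N}.
\]
So $\ev_{(\sigma,V)}(M):=V\ap M$ defines a homomorphism $(\Pi_{x:A}\ct B)\{\pp\}\to\ct B$ in $\Gamma,x:A$. For any $h:\ct D\{\pp\}\to\ct B$, the function $g(M):=\lambda_xh(M)$ is a homomorphism by (S5). It satisfies $g\{\pp\};\ev=h$ by $\beta$, and it is the only such homomorphism by $\eta$. The same argument with (S4) shows that the functions $j\ap-$ are product projections, with tupling $M\mapsto\lambda_ih^i(M)$.

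\emph{Sums.} Let $\ct B$ and $\ct C$ be types in $\Gamma,z:\Sigma_iA_i$, and let $h^i:\ct B[\pi_i]\to\ct C[\pi_i]$ be homomorphisms. We need a unique $h$ with $h\{\pi_i\}=h^i$. Any such $h$ satisfies
\begin{equation}\label{eq:glue}
h_\sigma(M)[\tau]=h^i_{\sigma'}(M[\tau])\qquad\text{whenever }\tau;\sigma=\sigma';\pi_i.
\end{equation}
Fix $\sigma:\Gamma'\to(\Gamma,z:\Sigma_iA_i)$ and let $\Gamma'_i$ be the cases of $z[\sigma]$. By the description of maps into it, $\Gamma'_i$ is the pullback of $\pi_i$ along $\sigma$. So \eqref{eq:glue} holds for all $\tau$ and $\sigma'$ as soon as it holds for the two projections out of each $\Gamma'_i$. By theorem \ref{thm:pm}(3), exactly one term $h_\sigma(M)$ has this property. We take it as the definition of $h$.

Putting $\tau=\id$ in \eqref{eq:glue} gives $h\{\pi_i\}=h^i$. By theorem \ref{thm:pm}(3) again, each homomorphism law for $h$ can be checked in the cases of the value substituted for $z$. In case $i$, equation \eqref{eq:glue} turns it into the same law for $h^i$.
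\end{proof}

\subsection{The Generic Interpretation}
We have already identified values with morphisms out of $1$. To do the same for the remaining terms, let $o:=\return\langle\rangle$ and $S:=F1$ if $\Delta$ is empty. Let $o:=\nil$ and $S:=\ct D$ if $\Delta$ is $\nil:\ct D$. We claim that
\begin{equation}\label{eq:yoneda}
\Dc(\Gamma)(S,\ct B)\longrightarrow\Tm(\Gamma;\Delta\vdash\ct B),\qquad h\mapsto h(o)
\end{equation}
is a bijection. In the first case this is the universal property of $F1$. The second case, which arises only with complex stacks, is the Yoneda argument: $h(M)=h(\nil)[M]$ for every $h$, and $K[-]$ is a homomorphism for every $K$ by \eqref{eq:lin}. These bijections commute with substitution, and we treat them as identifications.

\begin{theorem}[Generic Interpretation]\label{thm:generic}
Interpret each symbol of $\T$ in $\Syn(\T)$ by itself. Then every well-formed expression denotes itself. In particular, this is an exact interpretation.
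\end{theorem}
\begin{proof}
We first check that each operation of $\Syn(\T)$ is the former of the same name. For types, constructors and symbols this holds by definition. For $\mathsf{pm}$ it follows from the uniqueness in theorem \ref{thm:pm}(1). For abstractions and applications, evaluate the formulae in the proof of theorem \ref{thm:syn} at $o$. The operation $\mathsf{thunk}$ sends $m$ to $\eta_1;Um=\thunk m(\return\langle\rangle)$, and $\mathsf{force}$ is its inverse. Naturality of $\eta$ gives $(Fa)(\return\langle\rangle)=\return a$, which settles $\mathsf{return}$. In particular, $F\vv;n^\dagger\{\pp\}=n$ gives $n^\dagger(\return x)=n(\return\langle\rangle)$. So \eqref{eq:free} yields
\[
(m;n^\dagger)(o)=\toin{m(o)}x{n(\return\langle\rangle)},
\]
which settles sequencing.

We now show by induction on derivations that a well-formed type or term in $\Gamma$ denotes itself in the environment $x\mapsto x$ at $\Gamma$. Identifiers and $\nil$ are immediate, and we have just treated the formers. Weakening, exchange, substitution and $\mathsf{let}$ follow from theorem \ref{thm:subst}. Conversion changes nothing, as we work up to provable equality.

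It follows that this environment is $\rho_\Gamma$. The axioms of $\T$ hold there, so they are valid.
\end{proof}

Terms that agree in all interpretations agree in this one, so they are provably equal. This proves part 2 of theorem \ref{thm:main}, as well as the last claim of part 3.

\begin{remark}[Conservativity]\label{rem:cons}
Let $\T$ be a theory of dCBPV- proper, and suppose that two of its terms become provably equal once complex stacks are allowed. By theorem \ref{thm:sound} they agree in $\Syn(\T)$, so they were already provably equal. Thus complex stacks are conservative over every theory.
\end{remark}

\section{Theories and Models}\label{sec:corr}
\begin{theorem}[Internal Theories]
In either calculus, every model $\Mc$ has an internal theory, unique up to isomorphism.
\end{theorem}
\begin{proof}
For each telescope $A_1,\dots,A_n$, introduce a symbol $c_d$ denoting $d$ for every type, value and computation $d$ at $\cdot.A_1.\cdots.A_n$. With complex stacks, also introduce a stack symbol for every morphism of $\Dc$ there. Declare these symbols in the \emph{canonical context} $x_1:c_{A_1},\,x_2:c_{A_2}(x_1),\dots$, using the symbols for their types. The declarations are well-formed and valid, by induction on $n$. Now take the least set of equations that contains every valid equation whose presuppositions it makes derivable. We obtain a theory with an interpretation in $\Mc$.

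If two types, or two terms of the same type, have equal denotations, then the equation between them is valid and so is an axiom. This is injectivity. It follows by induction on length that every context $\Gamma$ is provably equal to the canonical context of the telescope it denotes. Every datum at $\sem\Gamma$ of the kinds above therefore has a name in $\Gamma$. By injectivity and conversion, this name has every type with the right denotation. This is surjectivity.

Any exact interpretation identifies contexts with telescopes, types and terms with data, substitution with change of base or composition, and formers with operations. Composing one such identification with the inverse of another gives an isomorphism of theories.
\end{proof}

\begin{theorem}[Reconstruction]
With complex stacks, an exact interpretation of $\T$ in $\Mc$ induces a strict equivalence $\Syn(\T)\to\Mc$.
\end{theorem}
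\begin{proof}
Send each context, list of values and type to its denotation. By theorem \ref{thm:subst} this is functorial on the base and commutes with change of base. It preserves comprehension by construction. A map into $\sem\Gamma$ is a list of values, so exactness makes the base functor full and faithful. By democracy, every object is isomorphic to some $\cdot.A$, and $A$ has a name. So the base functor is an equivalence.

On the fibres we have bijections on objects by exactness. In both models the morphisms of $\Cc$ are the maps between context extensions over a common context, so they correspond too. The morphisms of $\Dc$ correspond by \eqref{eq:yoneda} and exactness for stacks. Their composition is preserved by theorem \ref{thm:subst}(c).

Finally, in every model the chosen structure is the denotation of fixed expressions. These are the type formers, the patterns, the projections $j\ap\nil$, the counit $x\ap\nil$, the unit $\thunk\return x$, and $\thunk K[\force z]$ for the action of $U$ on a stack $K$. The action of $F$ is determined by $U$ and the unit. So all structure is preserved.
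\end{proof}

Isomorphic theories have isomorphic syntactic models. With complex stacks, models with isomorphic internal theories are therefore equivalent. Conversely, a strict equivalence commutes with the operations and is bijective on fibres, so it carries exact interpretations to exact interpretations. Equivalent models thus have isomorphic internal theories. This completes the proof of theorem \ref{thm:main}.

\section{Comparison with Earlier Proofs}
The proof in \cite{vakar15} is a sketch, so the comparison is with the argument it refers to. To obtain completeness for values and computations, that argument introduces a second calculus with its own equational theory. It must show that the new stacks form an indexed category with the required structure, and that the extension is conservative.

Section \ref{sec:complete}, read with empty stoups, needs no second calculus. The category laws for $\Dc$ are those of function composition, and each sequencing law is used for just one universal property. Conservativity is never invoked, and falls out in remark \ref{rem:cons}. The same text, read with arbitrary stoups, covers complex stacks at the cost of the one-line Yoneda argument for \eqref{eq:yoneda}.

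The soundness proof follows a standard method. It is short because the positive connectives are treated together, because only (S1) and (S6) need checking among the sequencing laws, and because environments make weakening and exchange trivial. General results on theories and models \cite{cartmell86,uemura23} could replace some of this bookkeeping, but we have not used them.

\section{Future Work}
The proof of theorem \ref{thm:pm}(3) uses the $\eta$-law for $\Id$-types, which is part of dCBPV-. For the intensional variant mentioned in \cite{vakar15}, one would need another argument or a stronger elimination rule for sums. It would also be interesting to find the right notion of homomorphism for dCBPV+, where the type of $\toin MxN$ may depend on $M$.

\end{document}
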